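\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\tS}{\widetilde{\mathsf{S}}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}
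\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\per}{per}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\smd}{\operatorname{\underline{mod}}}

\begin{document}

\title[Hom-configurations and simple-minded systems]{Hom-configurations in negative cluster categories and over tame selfinjective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coelho Sim\~oes classified the Hom-configurations and the Riedtmann configurations in the triangulated category generated by a $(-m)$-spherical object, $m\geq 1$. That category is the negative cluster category of the tube of infinite rank. We extend the classification to tubes of every rank and to all Euclidean quivers. For an arbitrary hereditary category with Serre duality, we determine which Hom-configurations are simple-minded systems; for a finite acyclic quiver, tame or wild, they are exactly the finite ones. We also prove that every finite Riedtmann configuration over a tame selfinjective algebra is a simple-minded system. This is the tame case of a conjecture of Zhang, which goes back to a question of Koenig and Liu.
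\end{abstract}

\maketitle

\section{Introduction}

In a triangulated category of negative Calabi-Yau (CY) dimension $-m$, the place of cluster-tilting objects is taken by collections which imitate the simple modules of a selfinjective algebra. Their study began with Riedtmann \cite{Rie}. Three notions are in use, each stronger than the next:
\[
\text{simple-minded system}\ \Rightarrow\ \text{Riedtmann configuration}\ \Rightarrow\ \text{Hom-configuration}.
\]
All three are orthogonal collections. The first is required to generate the category, the second to detect every nonzero object, and the third only to be maximal.

For the orbit category $\cC_m(Q)=\cD^b(Q)/\tau\Sigma^{m+1}$ of a Dynkin quiver these collections are well understood \cite{BRT,CS1,IJ}. For the category $\sT_{-m}$ generated by a $(-m)$-spherical object, Coelho Sim\~oes \cite{CS2} classified the Hom-configurations and the Riedtmann configurations by means of arcs. She later classified the simple-minded systems \cite{CS3}, and the three classes turned out to be different. Subsequent work has concentrated on the strongest notion. Simple-minded systems are the Riedtmann configurations whose extension closure is functorially finite \cite{CSP}, and in $\cC_m(Q)$, for any acyclic $Q$, they correspond to positive noncrossing partitions \cite{CSPP}.

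Here we return to the two weaker notions. We work in the orbit category $\cC_m(\cA)$ of any hereditary category $\cA$ with Serre duality; the tube of infinite rank gives $\sT_{-m}$. We will show that a Hom-configuration is a simple-minded system exactly when it is locally finite and its Ext-quivers in $\cA$ have no infinite path (theorem \ref{thm:hereditary}). For an acyclic quiver with $n$ vertices this leads to a dichotomy: a Hom-configuration is either a simple-minded system, with $n$ elements, or has as many elements as the ground field (theorem \ref{thm:quiver}).

We will then extend the classification of \cite{CS2}. Theorem \ref{thm:tubes} treats tubes of all ranks $r\leq\infty$, and the case $r=\infty$ gives a short proof of the two classification theorems of \cite{CS2}. For finite $r$ there are $\binom{(m+1)r}{r}$ Hom-configurations. All of them are Riedtmann configurations and none is a simple-minded system. For a Euclidean quiver, a Hom-configuration which is not a simple-minded system is a free choice of one such configuration in each tube. It is a Riedtmann configuration unless a residue modulo $m+1$, attached to each tube, is constant (theorem \ref{thm:euclid}).

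Finally, we will consider stable categories of selfinjective algebras, where Riedtmann configurations are called weakly simple-minded systems. Koenig and Liu asked whether they are always simple-minded systems, and proved this in finite representation type \cite[Remark 5.4, Theorem 5.6]{KL}. Zhang found a counterexample, conjectured that the answer is positive for \emph{finite} configurations, and proved this for domestic Brauer graph algebras; see the account in \cite[Section 4]{CX}, and \cite{Z1,Z2}. We will prove the conjecture for all tame selfinjective algebras (theorem \ref{thm:tame}). The example of tubes shows that this is not a formal property of triangulated categories. We do not settle the conjecture for all wild algebras; remark \ref{rem:wild} says what we obtain for them.

\section{Definitions and basic properties}

We fix an algebraically closed field $K$ and an integer $m\geq1$, and put $d=m+1$. The $K$-dual is written $(-)^*$. In this section $\sT$ is a $K$-linear, Hom-finite, Krull-Schmidt triangulated category with shift $\Sigma$ and Serre functor $\bS$. Objects are considered up to isomorphism, and $\langle\sS\rangle$ is the extension closure of a set of objects $\sS$.

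\begin{definition}
A set $\sS$ is \emph{$m$-orthogonal} if $\dim\Hom(s,s')=\delta_{s,s'}$ and $\Hom(\Sigma^ks,s')=0$ for all $s,s'\in\sS$ and $0<k<m$. Such a set is:
\begin{enumerate}
\item a \emph{Hom-configuration} if it is maximal among $m$-orthogonal sets;
\item a \emph{Riedtmann configuration} if for every $y\neq0$ there are $s\in\sS$ and $0\leq k<m$ with $\Hom(\Sigma^ky,s)\neq0$;
\item a \emph{simple-minded system} if $\sT=\langle\sS\cup\Sigma^{-1}\sS\cup\dots\cup\Sigma^{1-m}\sS\rangle$.
\end{enumerate}
It is \emph{locally finite} if, for each $y$, only finitely many $s\in\sS$ have $\Hom(y,s)\neq0$.
\end{definition}

By Serre duality, (2) is equivalent to the corresponding condition on morphisms out of $\sS$. In $\sT_{-m}$, (1) and (2) are the notions of \cite{CS2}.

For the rest of the section let $\sS$ be $m$-orthogonal. The \emph{length} $\ell(x)$ of $x\in\langle\sS\rangle$ is the least number of factors needed to build $x$ from $\sS$ by extensions. A nonzero object of $\langle\sS\rangle$ has nonzero morphisms to and from $\sS$. We will use the following known results.

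\begin{prop}\label{prop:known}
\begin{enumerate}
\item \cite[Lemmas 2.6, 2.7]{D} The category $\langle\sS\rangle$ is closed under summands. If $x\in\langle\sS\rangle$ and $s\in\sS$, then the cocone of a nonzero morphism $x\to s$ lies in $\langle\sS\rangle$ and has length $\ell(x)-1$.
\item \cite[Proposition 2.13]{CSP} The set $\sS$ is a simple-minded system if and only if it is a Riedtmann configuration and every object has a left $\langle\sS\rangle$-approximation.
\end{enumerate}
\end{prop}

Call a morphism $y\to x$ \emph{$\sS$-surjective} if $\Hom(x,s)\to\Hom(y,s)$ is injective for all $s\in\sS$. If a composite $y\to x'\to x$ is $\sS$-surjective, then so is $x'\to x$.

\begin{lemma}\label{lem:length}
Let $x\to x'$ be an $\sS$-surjective morphism in $\langle\sS\rangle$, with cocone $c$. Then $c\in\langle\sS\rangle$ and $\ell(x)=\ell(c)+\ell(x')$.
\end{lemma}
\begin{proof}
We use induction on $\ell(x')$, the case $x'=0$ being clear. Choose a nonzero morphism $x'\to s$ with $s\in\sS$. The composite $x\to s$ is nonzero. Hence the cocones $x_1'$ and $x_1$ of these two morphisms have lengths $\ell(x')-1$ and $\ell(x)-1$. The octahedral axiom gives a morphism $x_1\to x_1'$ with cocone $c$, and it is $\sS$-surjective by the four lemma.
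\end{proof}

The next construction is in the spirit of \cite{Ric,D}. Suppose that $\sS$ is locally finite. The \emph{tower} of an object $y=y_0$ consists of the triangles
\[
y_{k+1}\to y_k\to l_k\to\Sigma y_{k+1},\qquad l_k=\bigoplus_{s\in\sS}s\otimes\Hom(y_k,s)^*,
\]
where $y_k\to l_k$ is the canonical morphism. It \emph{stops} if some $l_k$ is zero. Let $x_k$ be the cone of $y_k\to y$. The octahedral axiom gives triangles
\begin{equation}\label{eq:oct}
l_k\to x_{k+1}\to x_k\to\Sigma l_k,
\end{equation}
so $x_k\in\langle\sS\rangle$.

\begin{lemma}\label{lem:tower}
For all $k$ and all $s\in\sS$ the following hold.
\begin{enumerate}
\item The map $\Hom(\Sigma y_k,s)\to\Hom(\Sigma y_{k+1},s)$ is surjective, and $\Hom(y_{k+1},s)$ embeds in $\Hom(l_k,\Sigma s)$.
\item The morphism $y\to x_k$ is $\sS$-surjective.
\item If $l_k=0$, then $y\to x_k$ is a left $\langle\sS\rangle$-approximation.
\item If the tower does not stop, then $\ell(x_k)\geq k$.
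\end{enumerate}
\end{lemma}
\begin{proof}
The map $\Hom(l_k,s)\to\Hom(y_k,s)$ is bijective, so the long exact sequence gives (1). Hence $\Hom(\Sigma y,s)\to\Hom(\Sigma y_k,s)$ is surjective, which is equivalent to (2). If $l_k=0$ then $\Hom(y_k,\langle\sS\rangle)=0$, which gives (3).

For (4), let $k\geq1$ and let $x'$ be the cone of $y_k\to y_1$. There is a triangle $x'\to x_k\to l_0\to\Sigma x'$ in which $y\to x_k\to l_0$ is the canonical morphism. So $x_k\to l_0$ is $\sS$-surjective, and $\ell(x_k)>\ell(x')$ by lemma \ref{lem:length}. By induction, applied to the tower of $y_1$, we have $\ell(x')\geq k-1$.
\end{proof}

\section{Hom-configurations in negative cluster categories}

Let $\cA$ be an essentially small $K$-linear hereditary abelian category with finite-dimensional $\Hom$ and $\Ext^1$ spaces, such that $\cD=\cD^b(\cA)$ has a Serre functor $\bS$. Every indecomposable object of $\cD$ is of the form $\Sigma^iX$ with $X\in\cA$, and we call $i$ its \emph{degree}. Since $\Hom(y,\bS y)\neq0$ for $y\neq0$, the functor $F=\bS\Sigma^m=\tau\Sigma^d$ raises degrees by $m$ or by $m+1$. By Keller's theorem \cite[Section 9.9]{K}, the orbit category
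\[
\cC=\cC_m(\cA)=\cD/F,\qquad \Hom_\cC(x,y)=\bigoplus_{n\in\bZ}\Hom_\cD(x,F^ny),
\]
is an algebraic triangulated category, and the projection $\pi\colon\cD\to\cC$ is a triangle functor. The category $\cC$ is Hom-finite, Krull-Schmidt and $(-m)$-CY, and its indecomposable objects are the $F$-orbits of those of $\cD$.

For a set $\sS$ of indecomposable objects of $\cC$, let $\tS$ be its preimage in $\cD$, and put
\[
\sS_i=\{X\in\cA\mid\Sigma^iX\in\tS\}.
\]
Then $\sS$ is $m$-orthogonal if and only if $\tS$ is. Let $\Gamma_i$ be the quiver with vertex set $\sS_i$ and an arrow $X\to X'$ whenever $\Ext^1(X,X')\neq0$. An \emph{infinite path} is a sequence of arrows $X_0\to X_1\to\cdots$, in which vertices may be repeated.

We say that $y\in\cD$ is \emph{perpendicular} to $\sS$ if $\Hom(\Sigma^ky,\tS)=0$ for $0\leq k\leq m$. The case $k=m$ is explained by Serre duality:
\begin{equation}\label{eq:serre}
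\Hom_\cD(\Sigma^my,Fs)\simeq\Hom_\cD(s,y)^*.
\end{equation}

\begin{lemma}\label{lem:max}
If $Y\in\cA$ has $\End Y=K$, then $\{\pi Y\}$ is $m$-orthogonal. An $m$-orthogonal set $\sS$ in $\cC$ is a Hom-configuration if and only if no nonzero object is perpendicular to it.
\end{lemma}
\begin{proof}
Let $0\leq k<m$. The space $\Hom_\cD(\Sigma^kY,F^nY)$ vanishes for degree reasons if $n<0$ or $n\geq2$. For $n=1$ it is dual to $\Hom_\cD(\Sigma^mY,\Sigma^kY)=0$. This proves the first statement.

An object which can be added to $\sS$ is perpendicular to it, by \eqref{eq:serre}. Conversely, let $\Sigma^iY$ be perpendicular to $\sS$, with $0\neq Y\in\cA$ and $\dim\End Y$ minimal. Perpendicularity is a list of conditions of the form $\Hom(Y,X)=0$ or $\Ext^1(Y,X)=0$. The former pass to quotients of $Y$, and the latter pass to subobjects because $\cA$ is hereditary. So they all pass to the image $Y'$ of an endomorphism $f\neq0$ of $Y$. If $f$ were not invertible, composition with $Y\to Y'$ and $Y'\to Y$ would embed $\End Y'$ in $\End Y$ as a subspace not containing the identity, against minimality. Hence $\End Y=K$. By the first statement and the CY property, $\pi\Sigma^iY$ can be added to $\sS$.
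\end{proof}

\begin{lemma}\label{lem:stops}
Let $\sS$ be $m$-orthogonal and locally finite, and suppose that no $\Gamma_i$ has an infinite path. Then every tower in $\cD$ with respect to $\tS$ stops.
\end{lemma}
\begin{proof}
The set $\tS$ is locally finite, since $\cC$ is Hom-finite. Suppose that the summands of $y$ have degrees at least $a$. An indecomposable summand of $x_k$ has a nonzero morphism to $\tS$, so it receives a nonzero morphism from $y$ by lemma \ref{lem:tower}(2). Its degree is therefore at least $a$. By \eqref{eq:oct}, the summands of $l_k$ have degrees at least $a-1$.

Suppose that the tower does not stop. By lemma \ref{lem:tower}(1) and K\"onig's lemma, there are indecomposable summands $s_k$ of $l_k$ with $\Hom(s_k,\Sigma s_{k+1})\neq0$ for all $k$. As $\cA$ is hereditary, the degrees of the $s_k$ do not increase. They are bounded below, so they are eventually equal to some $i$. This gives an infinite path in $\Gamma_i$.
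\end{proof}

\begin{thm}\label{thm:hereditary}
A Hom-configuration $\sS$ in $\cC_m(\cA)$ is a simple-minded system if and only if it is locally finite and no $\Gamma_i$ has an infinite path.
\end{thm}
\begin{proof}
Suppose that the two conditions hold. By lemmas \ref{lem:stops} and \ref{lem:tower}(3), every object of $\cD$ has a left $\langle\tS\rangle$-approximation. We claim that $\tS$ is a Riedtmann configuration in $\cD$. After a shift, we must show that
\[
\Hom(\Sigma^jy,\tS)=0\quad\text{for }1\leq j\leq m
\]
implies $y=0$. This vanishing passes from $y_k$ to $y_{k+1}$ in the tower of $y$: for $j=1$ by lemma \ref{lem:tower}(1), and for $j\geq2$ because $\Hom(\Sigma^{j-1}l_k,\tS)=0$. When the tower stops, $y_k$ is perpendicular to $\sS$, so $y_k=0$ by lemma \ref{lem:max}. Thus $y\in\langle\tS\rangle$. But $\Hom(\tS,y)=0$ by \eqref{eq:serre}, so $y=0$. By proposition \ref{prop:known}(2), $\tS$ is a simple-minded system in $\cD$. Applying $\pi$, we see that $\sS$ is one in $\cC$.

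Conversely, let $\sS$ be a simple-minded system. The morphisms from an object to $\sS$ all factor through one object of $\langle\sS\rangle$, so $\sS$ is locally finite. Suppose that $X_0\to X_1\to\cdots$ is an infinite path in $\Gamma_i$; we may take $i=0$. The objects of $\cA$ filtered by $\sS_0$ form an abelian length category $\mathcal W$ whose simple objects are $\sS_0$. It contains uniserial objects $U_k$ with factors $X_0,\dots,X_k$ from top to socle. Indeed, the restriction $\Ext^1(U_k,X_{k+1})\to\Ext^1(X_k,X_{k+1})$ is surjective, and a class with nonzero restriction defines $U_{k+1}$.

For $k\geq1$ let $V_k$ be the radical of $U_k$ in $\mathcal W$. By orthogonality, the only morphisms from $V_k$ to objects of $\tS$ are the multiples of $V_k\to X_1$. The composite $\Sigma^{-1}X_0\to V_k\to X_1$ is the class of $U_1$, so it is nonzero. Hence $\pi\Sigma^{-1}X_0\to\pi V_k$ is $\sS$-surjective. It factors through a left $\langle\sS\rangle$-approximation $\pi\Sigma^{-1}X_0\to x$, so $\ell(\pi V_k)\leq\ell(x)$ by lemma \ref{lem:length}. However, $\ell(\pi V_k)=k$, by proposition \ref{prop:known}(1) applied along the radical series. This is impossible for large $k$.
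\end{proof}

\begin{cor}\label{cor:cycle}
If $K_0(\cA)$ has finite rank, then a Hom-configuration is a simple-minded system if and only if no $\Gamma_i$ has an oriented cycle (loops included).
\end{cor}
\begin{proof}
A cycle gives an infinite path. If $\Gamma_i$ has no cycle, the Euler form has a unitriangular matrix on every finite subset of $\sS_i$, suitably ordered. So the classes of $\sS_i$ are linearly independent, and $\sS_i$ is finite. Every $F$-orbit meets the degrees $0,\dots,m$. Thus, if there are no cycles, $\sS$ is finite and theorem \ref{thm:hereditary} applies.
\end{proof}

We now take $\cA=\md KQ$ and write $\cC_m(Q)$. The idea of enlarging an orthogonal collection by a general module comes from Asai's work on semibricks \cite{A1}; see also \cite{A2}.

\begin{thm}\label{thm:quiver}
Let $Q$ be a finite acyclic quiver with $n$ vertices, and let $\sS$ be a Hom-configuration in $\cC_m(Q)$. The following are equivalent:
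\begin{enumerate}
\item $\sS$ is a simple-minded system,
\item $\sS$ has $n$ elements,
\item $\sS$ is finite,
\item $\sS$ has smaller cardinality than $K$.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite[Theorem A]{CSPP}, a simple-minded system is the image of a simple-minded collection of $\cD$ lying in a fundamental domain. Such a collection is a basis of $K_0(\cD)$, so $(1)\Rightarrow(2)$. Clearly $(2)\Rightarrow(3)\Rightarrow(4)$.

$(4)\Rightarrow(1)$: Suppose that (1) fails. By corollary \ref{cor:cycle}, and after a shift, $\Gamma_0$ has a cycle $X_1\to\dots\to X_p\to X_{p+1}=X_1$ with $p$ distinct vertices. Let $R$ be the affine space of representations of $Q$ with the dimension vector of $E=X_1\oplus\dots\oplus X_p$. For $s\in\tS$ and $0\leq k\leq m$, the set
\[
O_{s,k}=\{Y\in R\mid\Hom_\cD(\Sigma^kY,s)=0\}
\]
is open. We claim that it is nonempty. By orthogonality and \eqref{eq:serre} it contains $E$, unless its defining condition is $\Hom(Y,X_j)=0$ or $\Hom(X_j,Y)=0$ for some $j$.

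If $p\geq2$, replace the summand $X_j\oplus X_{j+1}$ of $E$ by a nonsplit extension with submodule $X_{j+1}$ and quotient $X_j$. The resulting module $Y$ has $\Hom(X_j,Y)=0=\Hom(Y,X_{j+1})$. This proves the claim for $p\geq2$.

If $p=1$, suppose that $\Hom(X_1,Y)\neq0$ for all $Y\in R$. By semicontinuity these spaces form a line bundle near $Y=X_1$, and a local section through the identity consists of isomorphisms near $X_1$. So the orbit of $X_1$ is open, although its codimension is $\dim\Ext^1(X_1,X_1)>0$. The same argument applies to $\Hom(Y,X_1)$, and the claim follows.

We have $O_{s,k}=R$ unless the degree of $s$ lies in $\{0,\dots,m+1\}$. By (4), this leaves fewer than $|K|$ pairs $(s,k)$. An affine space over $K$ is not a union of fewer than $|K|$ proper closed subsets. Hence some $Y\in R$ is perpendicular to $\sS$, contradicting lemma \ref{lem:max}.
\end{proof}

If $Q$ is connected and not Dynkin, then $KQ$ has a module $Y$ with $\End Y=K$ and $\Ext^1(Y,Y)\neq0$. By Zorn's lemma $\pi Y$ belongs to a Hom-configuration, and this is not a simple-minded system. So both alternatives occur.

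\section{Classification of Hom-configurations in tubes}

For $r<\infty$ let $\cU_r$ be the category of finite-dimensional nilpotent representations of the oriented cycle with $r$ vertices. Let $\cU_\infty$ be the category of finite-dimensional representations of the linearly oriented quiver with vertex set $\bZ$. Its indecomposable objects are the uniserial objects $M[a,b)$, $a<b$, with factors $a,\dots,b-1$ from socle to top. We have $\tau M[a,b)=M[a-1,b-1)$ and
\begin{equation}\label{eq:homs}
\begin{aligned}
\Hom(M[a,b),M[a',b'))\neq0&\iff a\leq a'<b\leq b',\\
\Ext^1(M[a,b),M[a',b'))\neq0&\iff a'<a\leq b'<b.
\end{aligned}
\end{equation}
The image of a simple object generates $\cC_m(\cU_\infty)$ and is $(-m)$-spherical. Hence $\cC_m(\cU_\infty)\simeq\sT_{-m}$, by the uniqueness theorem \cite[Theorem 2.1]{KYZ}.

An \emph{arc} is an interval of integers $[u,t]$ whose number of elements is a positive multiple of $d$. The rule
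\[
\Sigma^iM[a,b)\longmapsto[da+i,\ db+i-1]
\]
identifies the indecomposable objects of $\cC_m(\cU_\infty)$ with the arcs. Up to a reflection of $\bZ$, this is the model of \cite{CS2}. All congruences below are modulo $d$.

Two arcs \emph{meet} if they cross or share an endpoint, that is, if $u\leq u'\leq t\leq t'$ or $u'\leq u\leq t'\leq t$. A set of arcs is \emph{noncrossing} if no two distinct members meet. Given such a set, an integer is \emph{isolated} if it is not an endpoint of a member. An \emph{overarc} of an arc or of an isolated vertex is a member properly containing it. Members and isolated vertices without overarcs are called \emph{outer}.

\begin{lemma}\label{lem:arcs}
Let $y=[u,t]$ and $s=[u',t']$.
\begin{enumerate}
\item We have $\Hom(\Sigma^ky,s)\neq0$ for some $0\leq k<m$ if and only if
\[
(u\leq u'\leq t\leq t'\text{ and }u'\not\equiv t)\quad\text{or}\quad(u'<u\leq t'<t\text{ and }t'\not\equiv t).
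\]
\item We have $\Hom(\Sigma^ky,s)\neq0$ for some $0\leq k\leq m$ if and only if $y$ and $s$ meet. In particular, the $m$-orthogonal sets are the noncrossing sets.
\item For a noncrossing set, the arrows of the quivers $\Gamma_i$ are the pairs $[u,t]\to[u',t']$ with $t'=u-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent $y$ and $s$ by $\Sigma^iM$ and $\Sigma^jM'$ with $i\leq j\leq i+m$. The spaces in (1) are made up of $\Hom(M,M')$ if $j\neq i+m$, and of $\Ext^1(M,M')$ if $j\neq i$. Now $j=i+m$ means $u'\equiv t$, and $j=i$ means $t'\equiv t$. So (1) is a translation of \eqref{eq:homs}. Allowing $k=m$ adds $\Hom(M,M')$ if $j=i+m$, and $\Hom(M',M)^*$ if $j=i$. This gives (2). For (3), if $\Ext^1(M[a,b),M[a',b'))\neq0$ and there is no nonzero morphism in the opposite direction, then $b'=a$ by \eqref{eq:homs}. The converse also follows from \eqref{eq:homs}.
\end{proof}

For $r<\infty$, the indecomposable objects of $\cU_r$ are the $M[a,b)$ up to translation by $r$, and $\Hom$ and $\Ext^1$ are obtained by summing over translates. So a set of indecomposable objects of $\cC_m(\cU_r)$ is the same as a set of arcs invariant under translation by $dr$. Orthogonality, perpendicularity, the Riedtmann condition and the existence of infinite paths can all be tested on this set of arcs in $\cC_m(\cU_\infty)$.

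For $r=\infty$, parts (1) and (2) of the next theorem are \cite[Theorems 3.4 and 4.3]{CS2}, and part (3) is due to \cite{CS3}.

\begin{thm}\label{thm:tubes}
Let $1\leq r\leq\infty$ and let $\sS$ be a set of indecomposable objects of $\cC_m(\cU_r)$, viewed as a set of arcs.
\begin{enumerate}
\item The set $\sS$ is a Hom-configuration if and only if it is noncrossing, each member is the smallest overarc of exactly $m-1$ isolated vertices, and at most $m$ isolated vertices are outer.
\item A Hom-configuration is a Riedtmann configuration if and only if at most $m-1$ isolated vertices are outer.
\item A Hom-configuration is a simple-minded system if and only if it has no outer arc.
\item Let $r<\infty$. Then every Hom-configuration has $r$ elements, is a Riedtmann configuration, and is not a simple-minded system. Taking left endpoints is a bijection from the Hom-configurations to the $r$-element subsets of $\bZ/dr\bZ$.
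\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\sS$ be noncrossing. Group the isolated vertices into \emph{regions}, according to their sets of overarcs. An arc meets no member of $\sS$ exactly when its endpoints are isolated and lie in one region. If $v<v'$ are consecutive vertices of a region, the integers between them form a disjoint union of arcs, so $v'\equiv v+1$. By lemmas \ref{lem:max} and \ref{lem:arcs}, $\sS$ is therefore a Hom-configuration if and only if each region has at most $m$ vertices. The number of isolated vertices with a given smallest overarc is congruent to $-2$, so it is at most $m$ if and only if it equals $m-1$.

(2) Call an arc $y$ \emph{undetected} if $\Hom(\Sigma^ky,\sS)=0$ for $0\leq k<m$. If there are $m$ outer isolated vertices $v_1<\dots<v_m$, then $[v_1,v_m+1]$ is an arc, and it is undetected by lemma \ref{lem:arcs}(1).

Conversely, let $[u,t]$ be undetected. If some $[u',t']\in\sS$ has $u'<u\leq t'<t$, choose it with $t'$ largest. Then $t'\equiv t$, and we replace $[u,t]$ by the arc $[t'+1,t]$. The new arc is undetected, and no member of $\sS$ is in this position relative to it. Next, if some $[u',t']\in\sS$ has $u\leq u'\leq t\leq t'$, choose it with $u'$ smallest. Then $u'\equiv t$, and we replace $[u,t]$ by the arc $[u,u']$.

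After these two steps, every member of $\sS$ with an endpoint in $[u,t-1]$ lies inside $[u,t-1]$. So this interval is a disjoint union of arcs and of isolated vertices from one region. Its cardinality is congruent to $m$, so the region has at least $m$ vertices. By (1), these vertices are outer.

(3) An arc meets only finitely many members of $\sS$, so $\sS$ is locally finite. By lemma \ref{lem:arcs}(3), an infinite path is an infinite chain of adjacent arcs running to the left. Adjacent arcs have the same overarcs, so the arcs of such a chain are outer. Conversely, suppose that there is an outer arc. An infinite nested sequence of members would exhaust $\bZ$, so there is none. Hence $\bZ$ is the disjoint union of the outer arcs and at most $m$ vertices, and there is such a chain. Now apply theorem \ref{thm:hereditary}.

(4) By periodicity, the arcs of a Hom-configuration have bounded length, so there are outer arcs. The set of outer isolated vertices is finite and periodic, hence empty. Thus (2) and (3) apply. Each member accounts for $d$ vertices, namely its endpoints and $m-1$ isolated vertices, and these sets partition $\bZ$. So there are $r$ members per period.

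The bijection is the usual lattice path encoding. Let $L\subset\bZ$ be $dr$-periodic with $r$ elements per period. Give weight $m$ to the elements of $L$ and weight $-1$ to the other integers. If $L$ comes from a Hom-configuration, induction on length shows that each member has total weight zero and that its proper initial segments have positive weight. So $L$ determines the configuration.

For arbitrary $L$ and $u\in L$, let $t(u)>u$ be minimal such that $[u,t(u)]$ has weight zero; it exists because a period has weight zero. All weights are congruent to $-1$, so this interval is an arc. Its proper initial segments have positive weight, because the partial sums decrease by at most one at each step. It follows that $t(u)\notin L$, and that $t(u')<t(u)$ for $u'\in L$ with $u<u'<t(u)$. So these arcs are noncrossing. Counting weights shows that each is the smallest overarc of $m-1$ isolated vertices. This accounts for all $dr$ vertices of a period, so we have a Hom-configuration by (1).
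\end{proof}

\begin{definition}
For $r<\infty$, the outer arcs of a Hom-configuration $\sS$ in $\cC_m(\cU_r)$ partition $\bZ$. The common residue of their left endpoints in $\bZ/d\bZ$ is the \emph{phase} of $\sS$.
\end{definition}

\begin{ex}
For $r=1$, the Hom-configurations are the $d$ singletons $\{\Sigma^iM[0,1)\}$, with phases $i\in\bZ/d\bZ$. So in a $(-m)$-CY category even a Riedtmann configuration with one element need not be a simple-minded system.
\end{ex}

\section{Classification of Hom-configurations in Euclidean type}

Let $Q$ be an acyclic Euclidean quiver. Then $\cD^b(Q)\simeq\cD^b(\cA)$, where $\cA$ is the category of coherent sheaves on a weighted projective line of domestic type. So $\cC_m(Q)\simeq\cC_m(\cA)$. We use the following facts from \cite{GL}.
\begin{itemize}
\item[(a)] An indecomposable sheaf is a vector bundle or lies in one of the tubes $\cU(x)\simeq\cU_{r_x}$, where $x\in\mathbb P^1(K)$ and $r_x<\infty$. The tubes are $\tau$-stable, and there are no nonzero morphisms or extensions between different tubes.
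\item[(b)] If $E\neq0$ is a bundle, then $\Ext^1(E,\cU(x))=0$, and $E$ has a simple quotient in each tube.
\item[(c)] A line bundle has exactly one simple quotient in each tube, and these quotients can be prescribed arbitrarily.
\item[(d)] Indecomposable bundles are stable and $\tau$ lowers slopes. So if $E,E'$ are indecomposable bundles with $\Ext^1(E,E')\neq0$, then $E'$ has smaller slope than $E$.
\end{itemize}
Here $\tau$ is an autoequivalence of $\cA$, and so $\sS_{i+d}=\tau\sS_i$.

\begin{lemma}\label{lem:bundle}
Let $\sS$ be $m$-orthogonal, and suppose that $\Gamma_i$ has an oriented cycle. Then the cycle lies in a tube $\cU(x)$. Moreover, $\Hom(E,\sS_j\cap\cU(x))\neq0$ for every bundle $E\neq0$ and every $j\equiv i$.
\end{lemma}
\begin{proof}
By (b) and (d), an arrow starting at a bundle ends at a bundle of smaller slope. So the cycle contains no bundle, and it lies in one tube by (a). By lemma \ref{lem:arcs}(3) it lifts to an infinite chain of adjacent intervals. Hence every simple object of $\cU(x)$ is a composition factor of a member of $\sS_i$. Applying powers of $\tau$, the same holds for $\sS_j$. By (b), the functor $\Hom(E,-)$ is exact and nonzero on $\cU(x)$.
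\end{proof}

\begin{thm}\label{thm:euclid}
The Hom-configurations in $\cC_m(Q)$ fall into two disjoint classes:
\begin{enumerate}
\item the simple-minded systems;
\item the unions $\bigcup_{x\in\mathbb P^1(K)}\sS(x)$, where $\sS(x)$ is any one of the $\binom{dr_x}{r_x}$ Hom-configurations in $\cC_m(\cU(x))$.
\end{enumerate}
A union as in (2) is a Riedtmann configuration if and only if the phases of the $\sS(x)$ are not all equal.
\end{thm}
\begin{proof}
Let $\sS$ be a Hom-configuration which is not a simple-minded system. By corollary \ref{cor:cycle}, some $\Gamma_i$ has a cycle, and it lies in a tube $\cU(x)$. For any $l$, one of $l,\dots,l+m$ is congruent to $i$. So by lemma \ref{lem:bundle}, no shifted bundle $\Sigma^lE\neq0$ is perpendicular to $\sS\cap\cC_m(\cU(x))$. Thus $\sS$ contains no shifted bundle. By (a) and maximality, it is a union as in (2).

Conversely, such a union $\sS$ is $m$-orthogonal by (a). Let $i_x$ be the phase of $\sS(x)$. The outer arcs of $\sS(x)$ give a cycle in $\Gamma_i$ for each $i\equiv i_x$. So $\sS$ is not a simple-minded system, and no shifted bundle can be added to it. No object from a tube can be added either, so $\sS$ is a Hom-configuration.

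Each $\sS(x)$ is a Riedtmann configuration in its own tube. By (b), $\sS$ therefore fails to be a Riedtmann configuration if and only if there are a bundle $E\neq0$ and an integer $l$ with
\begin{equation}\label{eq:witness}
\Hom(E,\sS_j)=0\quad\text{for }l\leq j\leq l+m-1.
\end{equation}
By lemma \ref{lem:bundle}, this forces $i_x\equiv l+m$ for all $x$.

Now suppose that the phases are equal. After a shift, $i_x\equiv m$ for all $x$. For each $x$, choose an outer arc of $\sS(x)$, with left endpoint $u=da+m$. Suppose that the simple object $a$ of $\cU(x)$ is a composition factor of a member of $\sS_j$, with $0\leq j<m$. Then an arc of $\sS(x)$ contains $[da+j,da+j+m]$, and hence both $u-1$ and $u$. This is impossible, since $u$ is the left endpoint of an outer arc. By (c) there is a line bundle $E$ whose simple quotients are the chosen simple objects. It satisfies \eqref{eq:witness} with $l=0$.
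\end{proof}

The first class is parametrised by positive noncrossing partitions \cite[Theorem B]{CSPP}, so the classification is complete.

\begin{ex}
For the Kronecker quiver, all $r_x$ equal $1$. The infinite Hom-configurations are then the functions $\mathbb P^1(K)\to\bZ/d\bZ$, and all but the $d$ constant functions are Riedtmann configurations.
\end{ex}

\section{Riedtmann configurations over tame selfinjective algebras}

In this section $m=1$, and $\Lambda$ is a finite-dimensional selfinjective $K$-algebra. We work in the stable category $\smd\Lambda$, which has a Serre functor $\bS$ but need not be CY. Let $\sS=\{S_1,\dots,S_n\}$ be a finite $1$-orthogonal set.

We will attach to $\sS$ a complete algebra $B$, in the manner of noncommutative deformation theory \cite{L}. Tameness will force $B$ to have at most linear growth. If $B$ were infinite-dimensional, this would produce a deformation which $\sS$ does not detect. Positive dg models like the one in the next proof are also used in \cite{F}.

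\begin{lemma}\label{lem:hull}
There are a quotient $B$ of the complete path algebra of a finite quiver with $n$ vertices by a closed ideal, and an exact $K$-linear functor $\Phi\colon\fd B\to\md\Lambda$ on its finite-dimensional nilpotent modules, such that:
\begin{enumerate}
\item $\Phi$ takes the simple modules $E_1,\dots,E_n$ to $S_1,\dots,S_n$;
\item $\Hom_B(M,N)\to\sHom_\Lambda(\Phi M,\Phi N)$ is surjective for all $M,N\in\fd B$;
\item $\Ext^1_{\fd B}(M,N)\to\Ext^1_\Lambda(\Phi M,\Phi N)$ is bijective for all $M,N\in\fd B$.
\end{enumerate}
In particular, every object of $\langle\sS\rangle$ is stably isomorphic to some $\Phi M$.
\end{lemma}
\begin{proof}
Let $P$ be the direct sum of projective resolutions of the $S_i$, and let $\cE$ be its dg endomorphism algebra, with differential $\partial$. Let $R\subset\cE^0$ be the span of the $n$ projections $e_i$. Choose an $R$-bimodule complement $W$ to $\partial\cE^0$ in $\cE^1$. Then $\cE'=R\oplus W\oplus\cE^{\geq2}$ is a dg subalgebra with $H^0\cE'=R$ and $H^k\cE'=H^k\cE$ for $k\geq1$.

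The dg algebra $\cE'$ is positively graded, and its degree zero part is semisimple and killed by $\partial$. By \cite{Sch}, the extension closure $\mathcal B$ of the objects $E_i=e_i\cE'$ is then the heart of a bounded t-structure on $\per\cE'$, and is a length category with simple objects $E_i$. These have endomorphism ring $K$ and finite-dimensional $\Ext^1$ spaces. By Gabriel's description of length categories \cite{G}, $\mathcal B\simeq\fd B$ for an algebra $B$ as in the statement.

The functor $-\otimes^{\mathbf L}_{\cE'}P\colon\per\cE'\to\cD^b(\md\Lambda)$ sends $E_i$ to $S_i$, so it restricts to an exact functor $\Phi\colon\mathcal B\to\md\Lambda$. Its composite with the quotient functor $\cD^b(\md\Lambda)\to\smd\Lambda$ is bijective on $\Hom(E_i,\Sigma^kE_j)$ for all $k\geq0$. By the five lemma and induction on length, for $M,N\in\mathcal B$ it is surjective on $\Hom(M,N)$ and bijective on $\Hom(M,\Sigma^kN)$ for $k\geq1$. The last assertion follows from (1) and (3).
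\end{proof}

We write $\fm$ for the arrow ideal of $B$ and $e_i$ for its vertex idempotents, and we use left $B$-modules.

\begin{lemma}\label{lem:findim}
If $\sS$ is a Riedtmann configuration and $\dim B<\infty$, then $\sS$ is a simple-minded system.
\end{lemma}
\begin{proof}
If $P$ is a projective $B$-module, then $\Ext^1_\Lambda(\Phi P,\sS)=0$. So $\Phi P$ is stably zero, by the Riedtmann condition. In the tower of an object $y$ we can therefore write $x_k\simeq\Phi M_k$, where $M_k$ has no nonzero projective summand.

Let $f\colon M_k\to E_i$ be nonzero. If $\Phi f$ were stably zero, the pullback of $Be_i\to E_i$ along $f$ would split, by lemma \ref{lem:hull}(3). Then $f$ would lift to a surjection $M_k\to Be_i$, which is impossible. Together with lemma \ref{lem:tower}(2), this gives
\[
\dim\Hom_B(M_k,E_i)\leq\dim\sHom(x_k,S_i)\leq\dim\sHom(y,S_i).
\]
So the $M_k$ have a bounded number of generators, and $\ell(x_k)\leq\dim M_k$ is bounded. By lemma \ref{lem:tower}(4), some $l_k$ is zero. Then $y_k=0$ by the Riedtmann condition, and $y\simeq x_k\in\langle\sS\rangle$.
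\end{proof}

The next lemma is a complete local counterpart of results on algebras of linear growth \cite{SSW}. Its proof imitates that of the density theorem.

\begin{lemma}\label{lem:lattice}
Suppose that $\dim B=\infty$ and that $\dim B/\fm^k\leq ck$ for some $c$ and all $k$. Then there are a nonzero cyclic $B$-module $N$, with no nonzero finite-dimensional submodule, and an endomorphism $t$ of $N$, such that $N$ is free of finite rank over $K[[t]]$ and $N/t^kN\in\fd B$ for all $k$.
\end{lemma}
\begin{proof}
A closed left ideal $J$ has finite codimension if and only if $\fm^k\subset J+\fm^{k+1}$ for some $k$. If the closure of the union of a chain has this property, then so does a member of the chain. By Zorn's lemma, there is a closed left ideal $J$ which is maximal among those of infinite codimension. Put $V=B/J$.

Since $B$ is linearly compact, cyclic submodules of any $V^p$ are closed. Hence every nonzero submodule of $V$ has finite codimension. In particular, no $V^p$ has a nonzero finite-dimensional submodule. The submodules $\fm^kV$ are nonzero and intersect in zero, so they decrease strictly and $\dim V/\fm^kV\geq k$.

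Call $v\in V^p$ \emph{large} if $Bv$ has finite codimension in $V^p$. If this codimension is $q$, then reduction modulo $\fm^k$ gives $pk-q\leq ck$ for all $k$. So $p\leq c$. Let $p_k\geq1$ be the greatest $p$ such that $(\fm^kV)^p$ contains a large element. This sequence does not increase, so it has a constant value $p$ for $k\geq k_0$.

Choose a large $v\in(\fm^{k_0}V)^p$ and put $N=Bv$. For $z\in\fm^{k_0}V$ we have $\Ann(v)z=0$. Otherwise this submodule would have finite codimension in $V$, and $(v,z)$ would be large in $V^{p+1}$.

As $N$ is closed and of finite codimension, it contains $(\fm^lV)^p$ for some $l\geq k_0$. Choose a large $v'\in(\fm^{l+1}V)^p\subset\fm N$. Since $\Ann(v)v'=0$, there is an endomorphism $t$ of $N$ with $t(v)=v'$. Its image has finite codimension and lies in $\fm N$.

Thus $t^kN\subset\fm^kN$, and each $t^kN$ is closed and of finite codimension. So the $t$-adic and $\fm$-adic topologies on $N$ agree, and $N/t^kN\in\fd B$. By completeness, $N$ is finitely generated over $K[[t]]$. Its torsion is a finite-dimensional $B$-submodule, hence zero.
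\end{proof}

\begin{prop}\label{prop:growth}
If $\sS$ is a Riedtmann configuration and $\dim B/\fm^k\leq ck$ for some $c$ and all $k$, then $\sS$ is a simple-minded system.
\end{prop}
\begin{proof}
By lemma \ref{lem:findim} it suffices to show that $\dim B<\infty$. Suppose not, and take $N$ and $t$ from lemma \ref{lem:lattice}. Put $N_k=N/t^kN$ and $L_k=\Phi N_k$. By exactness, $L_{k+1}/t^kL_{k+1}\simeq L_k$ and $\dim L_k=ke$, where $e=\dim L_1$. So $L=\varprojlim L_k$ is a module over $\Lambda\otimes K[[t]]$, free of rank $e$ over $K[[t]]$, with $L/t^kL\simeq L_k$. Let $\eta$ be the $K((t))$-point which it defines in the scheme of $e$-dimensional representations of $\Lambda$.

Given $Z\in\md\Lambda$, choose a presentation $\Lambda^{a}\to\Lambda^{b}\to Z\to0$ and an embedding $Z\to\Lambda^{a'}$. As $\Lambda$ is selfinjective, $\sHom(Z,X)$ is the homology of the induced complex $X^{a'}\to X^{b}\to X^{a}$. Let $h_Z(X)$ be $be$ minus the ranks of these two maps. This function is defined at points with values in any extension field of $K$, and at $K$-points it equals $\dim\sHom(Z,X)$. The Smith normal form over $K[[t]]$ gives
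\begin{equation}\label{eq:smith}
\dim\sHom(Z,L_k)=k\,h_Z(\eta)+O(1)\qquad(k\to\infty).
\end{equation}
We apply this to $Z=\bS^{-1}(S_1\oplus\dots\oplus S_n)$ and to $T=\Lambda/\rad\Lambda$.

\textbf{Step 1.} $h_Z(\eta)=0$.

Since $N_k$ is cyclic, $\dim\sHom(L_k,S_i)\leq\dim\Hom_B(N_k,E_i)\leq1$. By Serre duality, $\dim\sHom(Z,L_k)\leq n$. Now use \eqref{eq:smith}.

\textbf{Step 2.} $h_T(\eta)\neq0$.

Otherwise $\dim\sHom(T,L_k)$ is bounded. For a module $X$ without projective summands we have $\sHom(T,X)=\Hom(T,X)$. So the nonprojective parts of the $L_k$ have socles of bounded dimension, and hence have bounded dimension. By lemma \ref{lem:hull}(3), $\dim\Ext^1_{\fd B}(N_k,N_l)$ is then bounded independently of $k$ and $l$.

Fix $k$. The sequences $0\to N_l\to N_{k+l}\to N_k\to0$ give exact sequences
\[
\Hom_B(N_k,N_{k+l})\to\End_B(N_k)\to\Ext^1_{\fd B}(N_k,N_l).
\]
The spaces on the left are finite-dimensional, and their inverse limit is $\Hom_B(N_k,N)=0$. By the Mittag-Leffler property, the first map is zero for large $l$. So for large $l$ the space on the right contains a copy of $K[t]/(t^k)\subset\End_B(N_k)$. This contradicts the bound when $k$ is large.

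\textbf{Step 3.} The conditions $h_Z=0$ and $h_T\neq0$ are rank conditions, so they define a constructible set over $K$. It contains $\eta$. By the Nullstellensatz it contains a $K$-point $X$. This module is not projective, and $\sHom(X,\sS)=0$ by Serre duality. So $\sS$ is not a Riedtmann configuration, a contradiction.
\end{proof}

Recall that $\Lambda$ is \emph{tame} if, in each dimension, all but finitely many indecomposable modules belong to finitely many algebraic one-parameter families. We include finite representation type.

\begin{lemma}\label{lem:tame}
If $\Lambda$ is tame, then $\dim e_j(\fm^k/\fm^{k+1})e_i\leq2$ for all $i,j$ and all $k\geq1$.
\end{lemma}
\begin{proof}
Suppose not, and put $P=Be_i/\fm^{k+1}e_i$. Then $\fm^kP$ contains a submodule $E_j^3$. For $\lambda\in K^2$, let $M_\lambda$ be the cokernel of $(1,\lambda_1,\lambda_2)\colon E_j\to E_j^3\subset P$. It has simple top, and $P\to M_\lambda$ does not split. An isomorphism $M_\lambda\to M_\mu$ lifts to an automorphism of $P$, and every automorphism of $P$ acts on $\fm^kP$ as a scalar. So the $M_\lambda$ are pairwise non-isomorphic.

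By lemma \ref{lem:hull}(3), $\Phi M_\lambda$ is not projective. Its stable endomorphism ring is a quotient of the local ring $\End_B(M_\lambda)$. So $\Phi M_\lambda$ is the sum of an indecomposable module and a projective module. If $\Phi M_\lambda\simeq\Phi M_\mu$, then mutually inverse stable isomorphisms lift to morphisms between $M_\lambda$ and $M_\mu$. Their composites are not nilpotent, hence are invertible, and so $\lambda=\mu$.

Since $\Phi$ is exact and $K$-linear, the $\Phi M_\lambda$ form an algebraic family over $K^2$, of constant dimension. There are only finitely many projective modules of bounded dimension. By tameness, each $\Phi M_\lambda$ is therefore isomorphic to a member of a single algebraic family $(X_z)_{z\in C}$, where $C$ is a finite union of curves and points. The constructible set $\{(\lambda,z)\mid\Phi M_\lambda\simeq X_z\}$ maps onto $K^2$ and maps injectively to $C$. This is impossible by dimension.
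\end{proof}

\begin{thm}\label{thm:tame}
Let $\Lambda$ be a tame selfinjective algebra. A Riedtmann configuration in $\smd\Lambda$ is a simple-minded system if and only if it is finite.
\end{thm}
\begin{proof}
For a finite Riedtmann configuration with $n$ elements, lemma \ref{lem:tame} gives $\dim B/\fm^k\leq2n^2k$, and proposition \ref{prop:growth} applies.

The converse is known \cite{KL}. The simple $\Lambda$-modules, and hence all modules, lie in the extension closure of a finite part of a simple-minded system. By orthogonality, that part is the whole system.
\end{proof}

The theorem applies, for instance, to all Brauer graph algebras, to all selfinjective special biserial algebras, and to all tame blocks of finite group algebras.

\begin{remark}\label{rem:wild}
Zhang's conjecture remains open for wild algebras in general. Proposition \ref{prop:growth} does not assume tameness, so in any counterexample the algebra $B$ must grow faster than linearly. Moreover, $\cC_1(Q)$ is the stable category of the trivial extension of $KQ$ \cite[Section 7]{K}. So theorem \ref{thm:quiver} proves the conjecture for the trivial extensions of all path algebras of finite acyclic quivers, including the wild ones, and for these it needs only a finite Hom-configuration.
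\end{remark}

\end{document}
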